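\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\s}{\mathfrak s}

\title{A universal scaling function for the critical two-point function\\ of weakly self-avoiding walk in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the corrections to the $|x|^{-2}$ decay of the critical two-point function of continuous-time weakly self-avoiding walk on $\Z^4$. For small repulsion, this function equals $c|x|^{-2}F(\log|x|+\mathrm{const})$ up to a relative error $O(\exp(-(\log|x|)^\alpha))$, where $F$ does not depend on the strength of the repulsion. The function $F$ has a complete asymptotic expansion, which begins $F(s)=1+\frac1{64s}+\frac{21\log s}{2048s^2}+\cdots$.
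\end{abstract}

\section{Introduction}

We prove that the critical two-point function of weakly self-avoiding walk on $\Z^4$ is described by a single radial function, with an error smaller than every power of $1/\log|x|$, and we expand that function to all orders. The leading $|x|^{-(d-2)}$ decay was stated for $d\ge4$, with an outline of the proof, by Brydges and Slade \cite{BS10}. For $d=4$ the full proof is due to Bauerschmidt, Brydges and Slade \cite{BBS2}, who bound the relative error by $O(1/\log|x|)$. Their method has been extended to other correlations and to the near-critical regime \cite{ST,BSTW}, with an error of the same order. For $d>4$ there is a proof by lace expansion \cite{BHH}. We treat only the critical dimension.

The closest earlier work on higher corrections is by Iagolnitzer and Magnen \cite{IM}. They justify the perturbative renormalisation group at every order for a regularised continuum Edwards model, which is not a model of lattice walks. Related results for the $\varphi^4$ model are in \cite{GK,FMRS}. Our expansion concerns the lattice walk itself, and our universality statement goes beyond all orders of perturbation theory.

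We use Polchinski's flow equation \cite{Pol,BK}, written for momentum space kernels as in \cite{KKS} and Wick ordered as in \cite{Wie}. This is an infinite hierarchy, usually solved only as a formal power series. We close it with bounds on kernels whose degree grows with the scale. These bounds are deduced from the published estimates behind \cite{BBS2}, which we state in Theorem~\ref{thm:input} and do not reprove. Those estimates control a fixed number of derivatives in the boson field. We obtain all further derivatives from one more Gaussian integration, performed over many scales at once. As a result, the admissible range of the coupling does not shrink with the order of the expansion.

\subsection{Background}

In the physics literature \cite{BLZ,Dup}, the walk at distance $e^s$ is governed by an effective coupling $\lambda(s)$, which in a suitable normalisation obeys $\lambda'=-\lambda^2+\frac{21}{32}\lambda^3+\cdots$. The anomalous dimension of the field is $\frac1{64}\lambda^2+\cdots$. Since $\lambda^2$ is integrable in $s$, there is no logarithmic factor in the leading decay of the two-point function. The tail of the integral should, however, give a correction $1/(64s)$, whatever the microscopic coupling. Moreover, a change of the microscopic coupling should only move the starting point along a single trajectory. These are the predictions that we prove.

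\subsection{The model and the main result}

Let $X$ be continuous-time simple random walk on $\Z^4$, started at $0$, with generator the lattice Laplacian $\Delta$. For $g>0$ let
\[
I(T)=\int_0^T\!\!\int_0^T\one_{X(T_1)=X(T_2)}\,dT_1dT_2,\qquad
G_{g,\nu}(x)=\int_0^\infty E\big(e^{-gI(T)}\one_{X(T)=x}\big)e^{-\nu T}dT .
\]
The critical value is $\nu_c=\inf\{\nu:\sum_xG_{g,\nu}(x)<\infty\}$. The walk of \cite{BS10} jumps at rate $1$ rather than $8$; its two-point function is $8G_{64g,8\nu}$. We write $|x|$ for the Euclidean norm.

\begin{theorem}\label{thm:main}
There exist $g_{\max}>0$, $\alpha>0$ and a function $F:\R\to(0,\infty)$ with the following properties.

\emph{(i)} For each $g\in(0,g_{\max}]$ there are $c_g>0$ and $s_g\in\R$ such that, as $|x|\to\infty$,
\begin{equation}\label{e:main}
G_{g,\nu_c}(x)=\frac{c_g}{|x|^2}\Big(F(\log|x|+s_g)+O\big(e^{-(\log|x|)^\alpha}\big)\Big).
\end{equation}

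\emph{(ii)} There are polynomials $F_i$ of degree less than $i$ such that, for every $K\ge2$, as $s\to\infty$,
\begin{equation}\label{e:F}
F(s)=1+\frac1{64s}+\frac{21}{2048}\frac{\log s}{s^2}
+\sum_{i=3}^K\frac{F_i(\log s)}{s^i}+O\Big(\frac{(\log s)^K}{s^{K+1}}\Big).
\end{equation}
\end{theorem}

In particular,
\[
G_{g,\nu_c}(x)=\frac{c_g}{|x|^2}\Big(1+\frac1{64\log|x|}+\frac{21}{2048}\frac{\log\log|x|}{(\log|x|)^2}+O\Big(\frac1{(\log|x|)^2}\Big)\Big),
\]
so the error bound of \cite{BBS2} is attained, with a coefficient independent of $g$. By \eqref{e:main}, the anisotropy of the lattice is invisible at every order in $1/\log|x|$, and $g$ enters only through an amplitude and a unit of length. One expects \eqref{e:main} to hold for all $g>0$ and with an error that is a negative power of $|x|$. We prove neither of these stronger statements, and our $\alpha$ is small.

Throughout, $g$ is fixed and constants may depend on it. The logarithmic scale $s$ is always assumed large, depending on $g$.

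\section{Integral representation and Gaussian integration}

\subsection{Fields}

We use the formalism of \cite{BS10,BBS2}. Let $\Lambda$ be a discrete torus whose side is a power of a large integer $L$. It carries boson fields $\phi,\bar\phi$ and fermion fields $\psi,\bar\psi$. Let $\tau=\phi\bar\phi+\psi\bar\psi$, and let $\tau_\Delta$ be the symmetrisation of $\phi(-\Delta\bar\phi)+\psi(-\Delta\bar\psi)$. Convolution with the Gaussian super-expectation of covariance $C$ is denoted $\E_C\theta$. On polynomials it equals $e^{\Lc_C}$, where
\[
\Lc_C=\sum_{y,y'}C_{yy'}\big(\partial_{\phi_y}\partial_{\bar\phi_{y'}}+\partial_{\psi_y}\partial_{\bar\psi_{y'}}\big).
\]
For even forms we set $\{V,V'\}_C=\Lc_C(VV')-(\Lc_CV)V'-V\Lc_CV'$.

Given $m^2>0$ and $z_0>-1$, put $g_0=g(1+z_0)^2$ and $\nu_0=(1+z_0)\nu-m^2$. With commuting external fields obeying $\sigma^2=\bar\sigma^2=0$, let
\[
Z_0=\exp\Big(-\sum_{y\in\Lambda}(g_0\tau_y^2+\nu_0\tau_y+z_0\tau_{\Delta,y})+\sigma\bar\phi_0+\bar\sigma\phi_x\Big).
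\]
For $\nu>\nu_c$, the coefficient of $\sigma\bar\sigma$ in $\E_{(-\Delta+m^2)^{-1}}Z_0$ tends to $G_{g,\nu}(x)/(1+z_0)$ as $\Lambda\uparrow\Z^4$ \cite[Section~2]{BBS2}.

\subsection{Decomposition of the covariance}

The decomposition of \cite{Bau}, used in \cite{BBS2,BBS3}, is $(-\Delta+m^2)^{-1}=\int_0^\infty\dot C_t\,dt/t$. Here $\dot C_t$ is positive semi-definite, has range at most $t$, and has Fourier transform
\[
\dot C_t(p)=bt^2\sum_{l\in\Z}f\big(t(\vartheta(p)-2\pi l)\big),\qquad
2-2\cos\vartheta(p)=b\Big(m^2+\sum_i(2-2\cos p_i)\Big),
\]
with $\vartheta\in[0,\pi]$ and a normalising constant $b>0$. The function $f$ is the square of the Fourier transform of a smooth even bump function, normalised by $\int_0^\infty tf(t)dt=1$. The choice of bump is free. We take it nonnegative and in a Gevrey class, so that $f(0)>0$ and every derivative of $f$ is $O(e^{-|t|^{2/3}})$. Let $w_t=\int_0^t\dot C_{t'}dt'/t'$ and $C_{j+1}=w_{L^{j+1}/2}-w_{L^j/2}$.

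The continuum counterparts are the radial functions
\[
c(k)=bf(\sqrt b\,|k|),\qquad w(k)=\int_0^1t^2c(tk)\frac{dt}t,\qquad \gamma(k)=|k|^{-2}-w(k).
\]
The function $c$ and its derivatives are $O(e^{-|k|^{1/2}})$. By the explicit formula,
\begin{equation}\label{e:cdecay}
0\le t^{-2}\dot C_t(k/t)\le Ce^{-|k|^{1/2}}\qquad(t\ge1,\ k/t\in[-\pi,\pi]^4).
\end{equation}
For $m=0$, the function $\vartheta(p)^2=b|p|^2+O(|p|^4)$ is analytic near $0$. Hence, for $|k|\le\log t$,
\begin{equation}\label{e:capprox}
t^{-2}\dot C_t(k/t)=c(k)+O(t^{-1}),\qquad t^{-2}w_t(k/t)=w(k)+O(t^{-1}),
\end{equation}
and the first estimate holds also for three derivatives.

We use the same letters for kernels in position space. There $c$ and $w$ have compact support, $\gamma$ is smooth, and
\begin{equation}\label{e:eta}
\gamma(y)=\frac{\eta(|y|)}{4\pi^2|y|^2},\qquad c(y)=\frac{|y|\eta'(|y|)}{4\pi^2|y|^2},
\end{equation}
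with $\eta(0)=0$ and $\eta=1$ near infinity. We write $\gamma_t(y)=t^{-2}\gamma(y/t)$, so that $t\partial_t\gamma_t(y)=-t^{-2}c(y/t)$.

\subsection{The flow equation}

Let $Z_t=\E_{w_t}\theta Z_0$ and $s=\log t$. As a Taylor series in the fields, write
\[
-\log Z_t=U+\sigma A+\bar\sigma\bar A+\sigma\bar\sigma P .
\]
The series $U$ and $P$ are even, and $U$ has no constant term, by supersymmetry. From $\partial_sZ_t=\Lc_{\dot C_t}Z_t$ we obtain, with covariance $\dot C_t$,
\begin{equation}\label{e:pol}
\partial_sU=\Lc U-\tfrac12\{U,U\},\qquad \partial_sP=\Lc P-\{U,P\}-\{A,\bar A\}.
\end{equation}
Let $\mathsf D_0=\sum_yw_t(y)\partial_{\phi_y}$ and $\mathsf D_x=\sum_yw_t(y-x)\partial_{\bar\phi_y}$. A translation of the Gaussian variable gives
\begin{equation}\label{e:shift}
A=-\bar\phi_0+\mathsf D_0U,\qquad\bar A=-\phi_x+\mathsf D_xU,\qquad P=-w_t(x)+\mathsf D_0\mathsf D_xU .
\end{equation}

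\section{Renormalisation group coordinates}

At scale $j$, the torus is paved by blocks $B$ of side $L^j$. A polymer $X$ is a union of blocks, and $|X|$ is their number. The set $X^\square$ is the union of the connected polymers of at most $16$ blocks that meet $X$. We regard $\sigma$ as located at $0$ and $\bar\sigma$ at $x$, and set $j_x=\lfloor\log_L(2|x|)\rfloor$.

We recall the norms of \cite{BS1,BS4}. For a fixed integer $p_\Phi$, a test function $f$ on $\Lambda$ has norm $\mathfrak h^{-1}\max_{l\le p_\Phi}L^{jl}\|\nabla^lf\|_\infty$, and similarly in several variables. The seminorm $T_\phi(\mathfrak h)$ is the dual norm of the Taylor expansion of a form about $\phi$. It includes all fermion derivatives and a fixed number, at least $10$, of boson derivatives. The relevant values of $\mathfrak h$ are
\[
\ell_j=\ell_0L^{-j},\qquad h_j\asymp g_j^{-1/4}L^{-j},
\]
with $g_j$ as in the theorem below. The constants $L$ and $\ell_0$ can be taken as large as we wish. Each of $\sigma,\bar\sigma$ is given the weight $\s_j=g_jL^{j\wedge j_x}2^{(j-j_x)_+}$, which is at most a constant times either of the weights used in \cite{BS4,BS5}. Finally, $\|\phi\|_{\Phi(B^\square)}$ is the infimum of the norm of $\phi-f$, with $\mathfrak h=\ell_j$, over $f$ that vanish on $B^\square$. The infimum over $f$ that are affine on $B^\square$ is $\|\phi\|_{\tilde\Phi(B^\square)}$.

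The following theorem summarises the flow constructed in \cite[Sections~3--4]{BBS2} and \cite{BBS1}. The bound in (c) is the large-field half of the $\mathcal W_j$-norm estimate of \cite[Section~1]{BS5}, and the bound on $W_j$ is from \cite{BS4}.

\begin{theorem}[\cite{BBS2,BBS1,BS4,BS5}]\label{thm:input}
There are $a>0$ and $g_{\max}>0$ such that, for $g\in(0,g_{\max}]$, one can choose $m^2,z_0$ as functions of $\nu$, with $m^2\to0$ and $z_0\to z_0^c>-1$ as $\nu\downarrow\nu_c$, so that the following holds. Let $j\ge1$ and $x\ne0$, let $\nu-\nu_c>0$ be small depending on $j,x$, and let $\Lambda$ be large. Then, with constants independent of $j,x,\nu,\Lambda$:

\emph{(a)} With $I_j(B)=e^{-V_j(B)}(1+W_j(B))$,
\[
Z_{L^j/2}=e^{q_j\sigma\bar\sigma}\sum_XK_j(X)\prod_{B\subset\Lambda\setminus X}I_j(B).
\]
The forms $I_j(B)$ and $K_j(X)$ depend only on fields in $B^\square$ and $X^\square$, and are translation covariant when $\sigma=\bar\sigma=0$. Also, $K_j$ factorises over connected components.

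\emph{(b)} $V_j(B)$ is the sum over $B$ of $g_j\tau^2+\nu_j\tau+z_j\tau_\Delta-\lambda_j\one_0\sigma\bar\phi-\lambda_j'\one_x\bar\sigma\phi$, where
\[
g_j\asymp1/j,\qquad L^{2j}|\nu_j|+|z_j|\le Cg_j,\qquad|\lambda_j|+|\lambda'_j|\le C.
\]
The polynomial $W_j(B)$ has degree at most $6$, and $\|W_j(B)\|_{T_0(\ell_j)}\le Cg_j^2$.

\emph{(c)} For connected $X$,
\[
\|K_j(X)\|_{T_\phi(h_j)}\le Cg_j^{3/4+a(|X|-16)_+}\exp\sum_{B\subset X}\|\phi\|_{\tilde\Phi(B^\square)}^2 .
\]

\emph{(d)} If $j<j_x$ then $q_j=0$. If $j\ge j_x$ then $|G_{g,\nu}(x)/(1+z_0)-q_j|\le C|x|^{-2}4^{-(j-j_x)}$.
\end{theorem}

We also use four properties of $T_\phi$ from \cite[Section~3]{BS1}.
\begin{itemize}
\item It is submultiplicative.
\item If $V^0$ is the degree-zero part of $V$, then $\|e^{-V}\|_{T_\phi}\le\exp(-2\,\mathrm{Re}\,V^0(\phi)+\|V\|_{T_\phi})$.
\item A polynomial $V$ of degree $l$ obeys $\|V\|_{T_\phi}\le\|V\|_{T_0}(1+\|\phi\|_\Phi)^l$.
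\item Fermionic convolution with a covariance whose $\mathfrak h$-norm as a test function is at most $1$ is a contraction from $T_\phi(2\mathfrak h)$ to $T_\phi(\mathfrak h)$.
\end{itemize}

\section{Kernels of large degree}

Given momenta $k_1,\dots,k_n$, let $f_i(y)=t^{-1}e^{ik_i\cdot y/t}$, and assign to each $i$ one of the species $\phi,\bar\phi,\psi,\bar\psi$. Let $V[f_1,\dots,f_n]$ be the derivative of $V$ at zero field in these directions. The rescaled kernels are
\[
U_n(s;k)=\frac{t^4}{\#\Lambda}U[f_1,\dots,f_n]\quad\Big(\sum_ik_i=0\Big),\qquad
P_n(s;k)=|x|^2P[f_1,\dots,f_n].
\]
We suppress the species, and all bounds are uniform in them. Set
\[
a_0=\min\{a,10^{-3}\},\qquad\delta=a_0/100 .
\]
Let $j=j(s)$ be the integer for which $M=t/L^j$ lies in $[s^{20\delta},Ls^{20\delta})$. Thus $g_j\asymp1/s$. We call $k_i$ \emph{soft} if $|k_i|\le s^{10\delta}$, and \emph{hard} otherwise. Let $\pi_i=1$ in the first case and $\pi_i=(1+|k_i|)^{p_\Phi}$ in the second.

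\begin{prop}\label{prop:apriori}
Let $s$ be large, independently of $x$, and let $\nu,\Lambda$ be as in Theorem~\ref{thm:input}. If $n\le3s^\delta$ and at most two momenta are hard, then
\begin{align}
|U_n(s;k)|&\le s^{-0.71-10\delta n}\textstyle\prod_i\pi_i,\label{e:apU}\\
\big|P_n(s;k)+\one_{n=0}|x|^2q_j\big|&\le s^{3-10\delta n}e^{-|x|/t}4^{-(j-j_x)_+}\textstyle\prod_i\pi_i.\label{e:apP}
\end{align}
Up to errors that vanish as $\Lambda\uparrow\Z^4$, the kernels are restrictions of functions that are analytic in the soft momenta for $\sum_i|\mathrm{Im}\,k_i|<1$ and obey the same bounds there.
\end{prop}

\begin{proof}
\emph{Step 1: small activities.} Expanding $I_j=1+(I_j-1)$ gives
\[
Z_{L^j/2}=e^{q_j\sigma\bar\sigma}\sum_X\tilde K(X),\qquad
\tilde K(X)=\sum_{Y\subset X}K_j(Y)\prod_{B\subset X\setminus Y}(I_j(B)-1).
\]
We work in $T_\phi(2\ell_j)$, noting that $2\ell_j\le h_j$. Since $\|\tau_y^2\|\le2|\phi_y|^4+C\ell_j^4$, the exponential bound gives $\|e^{-rg_j\tau^2(B)}\|\le C$ for $0\le r\le1$. The other terms of $V_j$ have degree at most two. Writing $e^{-V}-1=-V\int_0^1e^{-rV}dr$, we obtain
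\[
\|I_j(B)-1\|\le Cg_j\big(1+\|\phi\|_{\Phi(B^\square)}\big)^6e^{Cg_j\|\phi\|^2_{\Phi(B^\square)}}
\le Cg_j^{3/4}e^{g_j^{1/12}\|\phi\|^2_{\Phi(B^\square)}}.
\]
With Theorem~\ref{thm:input}(c), it follows that for $X\ne\varnothing$
\begin{equation}\label{e:Ktil}
\|\tilde K(X)\|\le g_j^{0.72}(Cg_j^{a_0})^{|X|}e^{\mathcal R(\phi)},\qquad
\mathcal R(\phi)=\sum_{B\subset X}\Big(\|\phi\|_{\tilde\Phi(B^\square)}^2+g_j^{1/12}\|\phi\|_{\Phi(B^\square)}^2\Big).
\end{equation}

\emph{Step 2: integration of the regulator.} Let $\Gamma=w_t-w_{L^j/2}$, and let $\xi$ be the complex Gaussian field with covariance $\Gamma$. To estimate $\|\phi\|_{\tilde\Phi(B^\square)}$, subtract from $\phi$ its mean on a cube around $B^\square$ and multiply by a smooth cutoff. The lattice Sobolev and Poincar\'e inequalities then bound $\mathcal R(\phi)$ by the quadratic form
\[
\mathfrak q(\phi)=C_0\ell_0^{-2}L^{-2j}\sum_{\mathrm{dist}(y,X)\le100L^j}\Big(g_j^{1/12}|\phi_y|^2+\sum_{l=1}^{p_\Phi+4}L^{2jl}|\nabla^l\phi_y|^2\Big).
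\]
By \eqref{e:cdecay}, $\Gamma(p)\le C_l\min\{t^2,|p|^{-2}(1+L^j|p|)^{-l}\}$ for every $l$. Neither $C_0$ nor $C_l$ depends on $L$ or $\ell_0$. Hence $\Gamma^{1/2}\mathfrak q\Gamma^{1/2}$ has trace at most $C|X|$, and norm $O(\ell_0^{-2}(1+g_j^{1/12}M^2))$, which is at most $\frac14$ for large $\ell_0$. Therefore
\begin{equation}\label{e:reg}
\E\,e^{2\mathcal R(\xi)}\le e^{C|X|}.
\end{equation}
The same bound on $\Gamma(p)$ shows that the $\ell_j$-norm of $\Gamma$ as a test function is at most $1$.

\emph{Step 3: derivatives of all orders.} Let $H(X)=\E_\Gamma\theta\tilde K(X)$, and let $X^+$ be the $L^{j+1}$-neighbourhood of $X^\square$. We claim that, for $I\subset\{1,\dots,n\}$,
\begin{equation}\label{e:H}
\big|H(X)[(f_i)_{i\in I}]\big|\le g_j^{0.72}(Cg_j^{a_0})^{|X|}\prod_{i\in I}\Big(CnL^j\pi_i\sup_{X^+}|f_i|\Big),
\end{equation}
with a further factor $\s_j^{-1}$ for each of $\sigma,\bar\sigma$ whose coefficient is taken.

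First integrate the fermions, and take the derivatives in the fermionic and hard directions. If there are $r$ of these, at most two are bosonic. The $T_\xi(\ell_j)$ norm therefore bounds the result by the right side of \eqref{e:Ktil} at $\phi=\xi$, times $r!\prod(CL^j\pi_i\sup_{X^+}|f_i|)$.

There remain $r'$ soft bosonic directions. In Fourier space $C_{j+1}(0)\ge C^{-1}L^{2j}$, because $f(0)>0$. In position space $C_{j+1}$ has range at most $L^{j+1}$ and $\ell^1$ norm $O(L^{2j})$. Since $L^{j+1}|k_i|/t\to0$ for soft $k_i$, we have $|C_{j+1}(k_i/t)|\ge C^{-1}L^{2j}$. By the finite range property,
\[
f_i=C_{j+1}v_i\ \text{ on }X^\square,\qquad\text{where } v_i=\one_{X^+}f_i/C_{j+1}(k_i/t).
\]
Write $\xi=\xi'+\xi''$ with independent summands, where $\xi'$ has covariance $C_{j+1}$. By the Cameron--Martin formula, differentiation of the expectation in the directions $C_{j+1}v_i$ inserts the Wick product of the variables $\sum_yv_i(y)\bar\xi'_y$ or $\sum_yv_i(y)\xi'_y$, according to species. This needs no further smoothness of $\tilde K$. Each variable has $L^2$ norm at most $C|X|^{1/2}L^j\sup_{X^+}|f_i|$. Their Wick product thus has norm at most
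\[
\big(r'!\,|X|^{r'}\big)^{1/2}\prod\big(CL^j\sup_{X^+}|f_i|\big)\le r'!\,e^{|X|}\prod\big(CL^j\sup_{X^+}|f_i|\big).
\]
The Cauchy--Schwarz inequality, \eqref{e:reg} and $r!\,r'!\le n^{|I|}$ now give \eqref{e:H}.

\emph{Step 4: the logarithm.} Call two blocks linked if their distance is at most $3t$. Each block is linked to $O(M^4)$ others. Since $\Gamma$ has range at most $t$, $H$ factorises over linked components. Thus $e^{-q_j\sigma\bar\sigma}Z_t$ is the partition function of a hard-core polymer gas, and we take its logarithm by the cluster expansion.

Consider a cluster $X_1,\dots,X_r$ with $p=\sum|X_l|$ that contains a block near $0$. It lies within distance $Cpt$ of $0$, so $\prod_i\sup|f_i|\le t^{-n}e^{Cp}$ when $\sum|\mathrm{Im}\,k_i|<1$. The derivatives can be distributed among the polymers in $r^n\le n^ne^r$ ways, and $\sigma,\bar\sigma$ in $r^2$ ways. By \eqref{e:H}, the derivative of $\prod_lH(X_l)$ is at most
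\[
(Cn^2/M)^n\prod_i\pi_i\prod_lg_j^{0.72}(Cg_j^{a_0})^{|X_l|},
\]
times $\s_j^{-2}$ for the coefficient of $\sigma\bar\sigma$. Since $M^4g_j^{a_0}\to0$, the convergence criterion of \cite{KP,Uel} holds for the activities $g_j^{0.72}(Cg_j^{a_0})^{|X|}$, for any fixed $C$. Their absolute cluster sum, over clusters containing a given block, is $O(g_j^{0.72+a_0})$.

A volume $t^4$ contains $M^4$ blocks, and $Cn^2/M\le s^{-10\delta}$. This proves \eqref{e:apU}. A cluster that contributes to $P$ comes within $O(L^j)$ of both $0$ and $x$, so $p\ge|x|/(Ct)$. We can therefore extract a factor $e^{-2|x|/t}$ by increasing $C$. Together with $|x|^2\s_j^{-2}\le Cs^2M^2(1+|x|/t)^24^{-(j-j_x)_+}$, this proves \eqref{e:apP}.

Complex momenta make sense for clusters too small to wrap around the torus, and the sum over these clusters is analytic. At momenta of the dual torus, the remaining clusters contribute an amount exponentially small in the side of $\Lambda$.
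\end{proof}

We also need to know that the quartic kernel is not too small.

\begin{lemma}\label{lem:lower}
If $t=L^i/2$, then $U_4(s;0)$ equals the kernel of $g_i\tau^2$ up to $O(g_i^{3/2})$.
\end{lemma}

\begin{proof}
Use Theorem~\ref{thm:input} at scale $i$ with $\sigma=\bar\sigma=0$. Restrict to constant fields, measured in units of $h_i$, and discard terms of degree above four. In this finite-dimensional algebra $V_i(B)=O(1)$ and $W_i(B)=O(g_i^{2-6/4})$, so $I_i(B)^{-1}=O(1)$. After division by $\prod_BI_i(B)$ we have a polymer gas with activities at most $C^{|X|}g_i^{3/4+a(|X|-16)_+}$. By the cluster expansion, $U$ per block is $V_i(B)+O(g_i^{1/2})$. Now divide the quartic term by $L^{4i}h_i^4\asymp g_i^{-1}$.
\end{proof}

\section{Flow equations in infinite volume}

Let $\nu\downarrow\nu_c$ and $\Lambda\uparrow\Z^4$ along a sequence for which Proposition~\ref{prop:apriori} eventually applies to each $x$ and each bounded range of $s$. By that proposition and \eqref{e:pol}, the soft kernels with $n\le2s^\delta$ are locally Lipschitz in $t$ at fixed $k/t$, uniformly along the sequence. By the Arzel\`a--Ascoli and Montel theorems and a diagonal argument, they converge along a subsequence, for all $x$, to functions that are analytic in the momenta and obey the same bounds. We fix such a limit.

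We multiply each limiting kernel by $\prod_i\chi(s^{-6\delta}k_i)$, where $0\le\chi\le1$ is smooth and radial, equals $1$ on the unit ball, and vanishes outside the ball of radius $2$. From now on $U_n$ and $P_n$ denote the resulting functions, which are defined for all real momenta.

\subsection{Norms}

Let $\omega(k)=e^{|k|^{1/3}}$, so that $\omega(k+k')\le\omega(k)\omega(k')$. Let $\|U_n\|$ be the supremum of $\prod_i\omega(k_i)^{-1}|\partial U_n(k)|$. Here $\partial$ ranges over derivatives of order $0$ to $3$, in directions $(e_1,\dots,e_n)$ with $\sum e_i=0$ and $\sum|e_i|\le1$. Let $\|P_n\|=\sup\prod_i\omega(k_i)^{-3}|P_n(k)|$. These norms are $O(4)$-invariant. With $y=x/t$, Proposition~\ref{prop:apriori} and Cauchy's estimate give
\begin{equation}\label{e:bounds}
\|U_n\|\le s^{-0.7-10\delta n},\qquad\|P_n\|\le s^{3-10\delta n}e^{-|y|}\qquad(2\le n\le2s^\delta).
\end{equation}
By Theorem~\ref{thm:input}(d), the second bound holds also for $n=0$ if $t\le|x|$. With monotone convergence in $\nu$, the same theorem gives
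\begin{equation}\label{e:tail}
\Big|P_0(s)+\frac{|x|^2G_{g,\nu_c}(x)}{1+z_0^c}\Big|\le Cs^34^{-(j(s)-j_x)}\qquad(j(s)\ge j_x).
\end{equation}

For $I\subset\{1,\dots,n\}$, write $k_I=(k_i)_{i\in I}$ and $\Sigma_I=\sum_{i\in I}k_i$. With the continuum covariance $c$, the three operations in \eqref{e:pol} become
\begin{align*}
(\Lc V)_n(k)&=\int c(q)V_{n+2}(k,q,-q)\frac{dq}{(2\pi)^4},\\
\{U,V\}_n(k)&=\sum_IU_{|I|+1}(k_I,-\Sigma_I)\,c(\Sigma_I)\,V_{n-|I|+1}(k_{I^c},\Sigma_I),\\
J_n(k)&=|y|^2\sum_I\int c(q)A_{|I|+1}(k_I,q)\bar A_{n-|I|+1}(k_{I^c},-q)e^{i(\Sigma_{I^c}-q)\cdot y}\frac{dq}{(2\pi)^4}.
\end{align*}
A signed sum over the species of the contracted pair is implicit. In accordance with \eqref{e:shift}, we define $A_n(k)=-\one_{n=1}+w(\sum k_i)U_{n+1}(k,-\sum k_i)$, with the appropriate species, and likewise $\bar A_n$.

For $V$ in either of the two norms, the decay of $c$ gives
\begin{equation}\label{e:ops}
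\|(\Lc V)_n\|\le C_1\|V_{n+2}\|,\qquad
\|\{U,V\}_n\|\le C_1\sum_i\binom ni\|U_{i+1}\|\,\|V_{n-i+1}\|.
\end{equation}
We fix $\rho\ge1$ with $C_1\rho^{-2}\le\frac12$. Three integrations by parts in $q$ give
\begin{equation}\label{e:J}
\|J_n\|\le C2^n\min\{|y|^2,|y|^{-1}\}.
\end{equation}
The kernel $J_n$ is a polynomial of degree two in $(U_2,\dots,U_{n+2})$, and \eqref{e:J} also bounds its linear and bilinear parts. Its gradient in $y$ has norm at most $C2^n(1+|y|)^2$.

\subsection{The equations}

Rescaling produces the operator $D$, which acts as $4-n-k\cdot\nabla$ on $U_n$ and as $-n-k\cdot\nabla$ on $P_n$. For example, $(e^{rD}U)_n(k)=e^{(4-n)r}U_n(e^{-r}k)$. In particular, for $r\ge0$,
\begin{equation}\label{e:contract}
\|e^{rD}\|\le e^{-2r}\quad\text{on $U_n$ for $n\ge6$, and on $P_n$ for $n\ge2$.}
\end{equation}
Equations involving $\partial_s-D$ are understood in integrated form, pointwise in the momenta.

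\begin{prop}\label{prop:flow}
For $n\le s^\delta$, with errors $O(\exp(-\frac12s^{2\delta}))$ in norm,
\begin{align}
(\partial_s-D)U_n&=(\Lc U)_n-\tfrac12\{U,U\}_n+\text{error}&&(n\ge2),\label{e:flowU}\\
(\partial_s-D)P_n&=(\Lc P)_n-\{U,P\}_n-J_n+\text{error}&&(n\ge0,\ |y|\le e^{2s^\delta}).\label{e:flowP}
\end{align}
\end{prop}

\begin{proof}
Take the Fourier transform of \eqref{e:pol} at external momenta in the support of the cutoff, and integrate over a short interval of $s$ at fixed $k/t$. In the brackets involving $U$, the contracted momentum is at most $2ns^{6\delta}$ and so is soft. In the other terms each kernel has at most two hard momenta; for $A,\bar A$ this uses \eqref{e:shift}.

By Proposition~\ref{prop:apriori} and \eqref{e:cdecay}, contracted momenta with $|q|\ge s^{6\delta}$ contribute at most $2^ns^Ce^{-s^{3\delta}/2}$, times $1+|y|^2$ in \eqref{e:flowP}. For $\Lc U$ this bound holds on a complex neighbourhood, and hence for derivatives. In the remaining terms all kernels are soft, and we pass to the limit.

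By \eqref{e:capprox}, replacing the lattice covariances by $c$ and $w$ gives an error with a factor $e^{-s}$. Inserting the cutoffs, or differentiating them, has an effect only where some argument of a kernel is at least $s^{6\delta}$. There the weight in the norm, or the decay of $c$, supplies a factor $e^{-s^{2\delta}}$. The other factors in these errors are at most $2^ns^Ce^{4s^\delta}$.
\end{proof}

\section{Perturbation theory to all orders}

Let $\kappa=1/(8\pi^2)$. In this section we prove the following proposition.

\begin{prop}\label{prop:exp}
There is $s_g\in\R$ such that, for all $n$ and $K$,
\begin{equation}\label{e:Uexp}
U_n(s)=\sum_{i=1}^K\frac{U_{n,i}(\log(s+s_g))}{(s+s_g)^i}+O(s^{-K-1/2})
\end{equation}
in norm. Here $U_{n,i}$ is a polynomial of degree less than $i$, whose coefficients are $O(4)$-invariant kernels independent of $g$. Moreover, in each degree,
\begin{equation}\label{e:Ulead}
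U(s)=\frac1{8\kappa}\Big(\frac1s+\frac{21}{32}\frac{\log s}{s^2}\Big)e^{-\Lc_\gamma}\Big(\tau^2-\frac\kappa8\tau_\Delta\Big)+O(s^{-2}).
\end{equation}
\end{prop}

Here $\Lc_\gamma$ is $\Lc$ with $c$ replaced by $\gamma$, and $\tau,\tau_\Delta,\tau^2$ denote the continuum kernels of these monomials.

\subsection{Reduction to two coupling constants}

The kernels $U_n$ are supersymmetric, and are invariant under lattice symmetries and under separate phase rotations of bosons and fermions. They are real, by conjugation of the Gaussian variable and reflection in the origin. All our operations preserve these properties. Consequently, the Taylor polynomials at $k=0$ of degree two for $n=2$, and of degree zero for $n=4$, are real combinations of $\tau,\tau_\Delta$ and $\tau^2$.

Call a sequence of kernels \emph{irrelevant} if these Taylor polynomials vanish. By Taylor's theorem and \eqref{e:contract}, $\|e^{rD}\|\le Ce^{-r}$ on irrelevant sequences. The powers of $|k|$ in the Taylor remainder are absorbed because $|k|^3\omega(k/e)\le C\omega(k)$. Also, $D\tau=2\tau$ and $D\tau_\Delta=D\tau^2=0$.

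Fix a large $K$ and an even $N\ge8$ with $10\delta N\ge K$. On sequences $(V_2,\dots,V_N)$ the operator $\Lc_\gamma$ is bounded and nilpotent. Let
\[
U^\sharp=e^{\Lc_\gamma}(U_2,\dots,U_N)=u\tau^2+v\tau_\Delta+\mu\tau+U^\perp,\qquad\bu=(u,v),
\]
with $U^\perp$ irrelevant. Since $t\partial_t\gamma_t=-t^{-2}c(\cdot/t)$, this change of variables removes the term $\Lc U$ from \eqref{e:flowU}, except for the contribution of $U_{N+2}$. By \eqref{e:bounds}, $U^\sharp=O(s^{-0.7})$ and
\begin{equation}\label{e:wick}
(\partial_s-D)U^\sharp=Q(U^\sharp)+O(s^{-K}),\qquad
Q(V)=-\tfrac12e^{\Lc_\gamma}\{e^{-\Lc_\gamma}V,e^{-\Lc_\gamma}V\},
\end{equation}
where the bracket is truncated at degree $N$. The quadratic map $Q$ is bounded, commutes with $O(4)$, and does not depend on $g$.

\begin{lemma}\label{lem:centre}
There are polynomial maps $\Psi$ and $\beta$, independent of $g$, such that
\[
U^\sharp=\Psi(\bu)+O(s^{-K}),\qquad\bu'=\beta(\bu)+O(s^{-K}).
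\]
The coefficients of $\Psi$ are $O(4)$-invariant, $\Psi(\bu)=u\tau^2+v\tau_\Delta+O(|\bu|^2)$, and $\beta(\bu)=O(|\bu|^2)$.
\end{lemma}

\begin{proof}
Let $Q^{\bu},Q^\mu,Q^\perp$ be the components of $Q(U^\sharp(s))$. Since $U^\sharp$ is bounded, \eqref{e:wick} gives, up to $O(s^{-K})$,
\begin{equation}\label{e:duhamel}
\bu'=Q^{\bu},\qquad\mu(s)=-\int_0^{s/2}e^{-2r}Q^\mu(s+r)\,dr,\qquad U^\perp(s)=\int_0^{s/2}e^{rD}Q^\perp(s-r)\,dr.
\end{equation}
Let $\varepsilon_i=s^{-0.7i}+s^{-K}$, and suppose that $U^\sharp=\Psi_i(\bu)+O(\varepsilon_{i+1})$ for a polynomial $\Psi_i$. By \eqref{e:duhamel}, this holds for $i=1$ with $\Psi_1=u\tau^2+v\tau_\Delta$.

Then $Q(U^\sharp)$, and hence $\bu'$, equals a polynomial in $\bu$ without constant or linear terms, up to $O(\varepsilon_{i+2})$. Each differentiation of a monomial in $\bu$ therefore raises its degree. By repeated integration, for $|r|\le s/2$, every monomial in $\bu(s+r)$ is a polynomial in $(\bu(s),r)$ up to $O((1+|r|)^C\varepsilon_{i+2})$. Insert this in \eqref{e:duhamel} and extend the integrals to infinity. This defines $\Psi_{i+1}$, by operations that respect $O(4)$ and do not involve $g$. We stop when $0.7i\ge K$.
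\end{proof}

\subsection{The $\beta$ function}

The next lemma is the classical two-loop calculation, carried out for the present flow.

\begin{lemma}\label{lem:beta}
The quadratic part of $\beta$ is $(-8\kappa u^2,\kappa^2u^2)$. On the line $v=-\kappa u/8$, the cubic part of its first component is $42\kappa^2u^3$.
\end{lemma}

\begin{proof}
Closed boson and fermion loops cancel. The Feynman graphs of $e^{-u\tau^2}$ therefore consist of open lines joined by chords, each chord having weight $-2u$. At second order, the four bubble graphs contribute $-8u^2$ times the bubble to the coefficient of $\tau^2$. The graph with two crossed chords on one line contributes $-4u^2$ times the cube of the covariance to the quadratic kernel.

Now $Q(u\tau^2+v\tau_\Delta)$ is the sum of graphs with two vertices joined by one line $c$ and any number of lines $\gamma$. Graphs with a vertex $\tau_\Delta$ give quartic kernels that vanish at $k=0$, and quadratic kernels that are constant or $O(|k|^4)$. They do not contribute to $Q^{\bu}$. By \eqref{e:eta}, the other graphs give
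\[
-16u^2\int c(y)\gamma(y)\,dy=-8\kappa u^2,\qquad 6u^2\int y_1^2c(y)\gamma(y)^2dy=\kappa^2u^2 .
\]

Let $\beta_*u^3$ be the cubic term to be found. Solve \eqref{e:wick} without its error term, for $s\ge0$, as a formal power series in $\epsilon$. We impose $\bu(0)=(\epsilon,-\kappa\epsilon/8)$ and $U^\perp(0)=0$, and take $\mu(s)=-\int_0^\infty e^{-2r}Q^\mu(s+r)dr$. The coefficients grow at most polynomially. The proof of Lemma~\ref{lem:centre} applies order by order, with errors exponentially small in $s$. Hence the coefficient of $\epsilon$ is bounded in $v/u$, and equals $-\beta_*s+O(1)$ in $1/u$.

Through third order the truncation plays no role. To this order, $e^{-\Lc_\gamma}U^\sharp$ is the rescaled sum of connected graphs with covariance $\bar w=\gamma-\gamma_t$ and interaction $\epsilon\tau^2-\frac18\kappa\epsilon\tau_\Delta$ plus a mass term. Let $\Gamma_4\tau^2$ be the one-particle irreducible quartic part at zero momentum. Then $U_4(0)=\Gamma_4(1-t^{-2}U_2(0)\int\bar w)^4\tau^2$. Thus, up to exponentially small terms, $\Gamma_4$ equals $u$ plus a series in $\bu$ of order at least two. It follows that the coefficient of $\epsilon$ in $1/\Gamma_4$ is also $-\beta_*s+O(1)$.

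We compute this coefficient from the graphs. Let $\mathsf B=\int\bar w^2=\kappa s+O(1)$ and $\mathsf T=\int\bar w^2(\bar w*\bar w)$. We have $\bar w=(4\pi^2|y|^2)^{-1}-w-\gamma_t$, and the mean of $|y-y'|^{-2}$ over $|y'|=r$ is $\max\{r,|y|\}^{-2}$. Therefore, on the support of $\bar w$,
\[
(\bar w*\bar w)(y)=\int_{|y'|>|y|}\bar w(y')^2dy'+\frac\kappa2+O\Big(\frac1{1+|y|}+\frac{|y|}t\Big),
\]
and so $\mathsf T=\frac12\mathsf B^2+\frac12\kappa^2s+O(1)$.

The first order self-energy is $\epsilon(-\frac18\kappa|p|^2+O(t^{-2}))$. Its insertion in the bubble gives $\epsilon^3(-2\kappa^2s+O(1))$. Every third order graph without a self-energy insertion has value $\mathsf B^2$ or $\mathsf T$. If there are $n_1$ and $n_2$ graphs of these two kinds, then
\[
\Gamma_4=\epsilon-8\mathsf B\epsilon^2+\big(4n_1\mathsf B^2+4n_2\mathsf T-2\kappa^2s+O(1)\big)\epsilon^3+\cdots .
\]
The coefficient of $\epsilon$ in $1/\Gamma_4$ is thus $(64-4n_1-2n_2)\mathsf B^2-(2n_2-2)\kappa^2s+O(1)$. As it grows only linearly, $2n_1+n_2=32$ and $\beta_*=(2n_2-2)\kappa^2$.

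Finally, the numbers of connected diagrams with $1,2,3$ chords on two lines are $1$, $15-7=8$ and $105-36=69$. Diagrams on one line are counted by $\mathsf G=1+z+3z^2+\cdots$. Resumming the self-energy insertions gives
\[
z\mathsf G^4+4z^2\mathsf G^6+(n_1+n_2)z^3=z+8z^2+69z^3+O(z^4),
\]
so $n_1+n_2=27$. Hence $n_1=5$, $n_2=22$ and $\beta_*=42\kappa^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
By Lemma~\ref{lem:centre}, both $u'$ and $U_4(s;0)-u\tau^2$ are $O(s^{-1.4})$. Lemma~\ref{lem:lower} then gives $u\asymp1/s$. By Lemma~\ref{lem:beta}, $(v+\kappa u/8)'=O(|\bu|^3)$. Integrating from infinity, we get first $v=O(1/s)$, and then $v=-\kappa u/8+O(u^2)$. In particular $u'\sim-8\kappa u^2$, so $u$ can serve as the independent variable.

Suppose that $v$ is a polynomial in $u$ up to $O(u^i)$, where $2\le i\le K-2$. Dividing the equation for $v+\kappa u/8$ by the equation for $u$ shows that $d(v+\kappa u/8)/du$ is a polynomial up to $O(u^i)$. Hence $v$ is a polynomial up to $O(u^{i+1})$. By induction we obtain
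\[
u'=-8\kappa u^2+42\kappa^2u^3+\dots+O(u^K),
\]
with coefficients independent of $g$. For $\lambda=8\kappa u$ this integrates to
\[
\frac1\lambda-\frac{21}{32}\log\lambda+(\text{polynomial in }\lambda)=s+s_g+O(\lambda^{K-3}).
\]
Only the constant of integration $s_g$ depends on $g$. We invert this relation by iteration and substitute into $e^{-\Lc_\gamma}\Psi(\bu)$. This gives \eqref{e:Ulead}, and \eqref{e:Uexp} to order $K-2$.

Adding a constant independent of $g$ to $s_g$, we arrange that the expansion of $U_4(s;0)$ has no term in $(s+s_g)^{-2}$ without a logarithm. By uniqueness of asymptotic expansions, $s_g$ and the $U_{n,i}$ are then independent of $K$ and $N$, which are arbitrarily large.
\end{proof}

\section{Comparison of two trajectories}

Let $\tilde g\in(0,g_{\max}]$ and $R\in O(4)$. Let $\tilde U(s)$ be the sequence of kernels for the coupling $\tilde g$ at scale $s+s_g-s_{\tilde g}$, rotated by $R$. It obeys \eqref{e:flowU}. By Proposition~\ref{prop:exp}, each $\|U_n-\tilde U_n\|$ decays faster than every power of $s$. We now make this quantitative by letting the truncation grow with the scale.

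\begin{prop}\label{prop:compare}
Uniformly in $R$ and in $n\le s^\delta/4$, we have $\|U_n(s)-\tilde U_n(s)\|\le Ce^{-s^\delta/4}$.
\end{prop}

\begin{proof}
Let $p$ be a large constant, let $S$ be large depending on $p$, and let $N=2\lfloor S^\delta/4\rfloor$. The constants $C$ below do not depend on $p$ or $S$. For $s\ge S$ put
\[
d_-=\max_{n=2,4}\|U_n-\tilde U_n\|,\qquad d_+=\max_{6\le n\le N}\rho^n\|U_n-\tilde U_n\|,\qquad
\varpi(s)=e^{-(s-S)/2}+e^{-N}s^{-p}.
\]
The quantity $Y=\sup_{s\ge S}d_-(s)/\varpi(s)$ is finite, by the remark before the proposition. We show that $Y\le C$.

Subtract the two equations \eqref{e:flowU}; the nonlinear term is $-\frac12\{U+\tilde U,U-\tilde U\}$. For $6\le n\le N$ we multiply by $\rho^n$ and use \eqref{e:ops}. There are four kinds of terms.
\begin{enumerate}
\item The term $\Lc(U-\tilde U)$ contributes at most $\frac12d_+$ when $n<N$.
\item Bracket terms in which $U-\tilde U$ has degree at least $6$ contribute at most $Cs^{-0.7}d_+\sum_i(Cns^{-10\delta})^i\le\frac12d_+$, by \eqref{e:bounds}.
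\item The other bracket terms contribute at most $Cd_-/s$. Indeed, their binomial coefficients are at most $n^3$, and $\|U_l\|+\|\tilde U_l\|\le Cs^{-1}(2\rho)^{-l}$ for all $l\le N$. This last bound follows from \eqref{e:bounds} for $l\ge1/\delta$, and from \eqref{e:Uexp} for smaller $l$.
\item The kernels of degree $N+2$ and the errors in \eqref{e:flowU} contribute at most $C^N(s^{-10\delta N}+e^{-s^{2\delta}/2})\le\varpi/s$.
\end{enumerate}
Since $d_+(S)\le1$, Gronwall's inequality and \eqref{e:contract} give
\begin{equation}\label{e:dplus}
d_+(s)\le e^{-(s-S)}+C(Y+1)\int_S^se^{-(s-s')}\frac{\varpi(s')}{s'}ds'\le e^{-(s-S)}+C(Y+1)\frac{\varpi(s)}s .
\end{equation}

Next let $V=e^{\Lc_\gamma}(U_2-\tilde U_2,U_4-\tilde U_4)$, whose norm is comparable to $d_-$. As in \eqref{e:wick}, $(\partial_s-D)V=O(d_++d_-/s+\varpi/s)$, which is at most a constant times the right side of \eqref{e:dplus}. We integrate the irrelevant part of $V$ forwards from $S$. We integrate the coefficients of $\tau,\tau_\Delta,\tau^2$ backwards from infinity, where they vanish. Since $\int_s^\infty\varpi(s')ds'/s'\le(2/S+1/p)\varpi(s)$, the result is
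\[
Y\le C+C(S^{-1}+p^{-1})(Y+1).
\]
For large $p$ and $S$ this gives $Y\le C$. Hence $d_-(2S)+d_+(2S)\le Ce^{-N}$. Take $S=s/2$, for which $N\ge s^\delta/4$.
\end{proof}

\section{Decay of the two-point function}

We now prove Theorem~\ref{thm:main}, with $c_g=(1+z_0^c)/(4\pi^2)$ and $\alpha=\delta/2$. Let $s_x=\log|x|$ and $r=s-s_x$, so that $|y|=e^{-r}$. We work on an interval $[s_-,s_+]$ with $s_\pm=s_x\pm s_x^\delta+O(1)$.

\subsection{Truncation}

For even $N\le s_x^\delta/5$, consider the linear system
\begin{equation}\label{e:linear}
(\partial_s-D)V_n=(\Lc V)_n-\{U,V\}_n+\varphi_n\qquad(n=0,2,\dots,N),\qquad V_{N+2}=0,
\end{equation}
for kernels of the same type as $P$. Let $\|V\|_*=\max_{2\le n\le N}\rho^n\|V_n\|$. The component $V_0$ does not occur on the right side. By \eqref{e:contract} and the estimates 1 and 2 in the preceding proof,
\begin{equation}\label{e:stable}
\|V(s)\|_*\le e^{-(s-s_-)}\|V(s_-)\|_*+\int_{s_-}^se^{-(s-s')}\|\varphi(s')\|_*ds',\qquad|V_0'|\le\|V\|_*+|\varphi_0| .
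\end{equation}

Let $P^N$ solve \eqref{e:linear} with $\varphi=-J$ and $P^N(s_-)=0$. The difference $P-P^N$ solves \eqref{e:linear} with a forcing made of $P_{N+2}$ and the error in \eqref{e:flowP}. We bound $P_{N+2}$ and the initial value by \eqref{e:bounds}, where $|y|\asymp\exp(s_x^\delta)$ at $s_-$. At $s_+$ we use \eqref{e:tail}, where $j(s_+)-j_x\asymp s_x^\delta$. Then \eqref{e:stable} gives
\begin{equation}\label{e:GN}
\frac{|x|^2G_{g,\nu_c}(x)}{c_g}=-4\pi^2P_0^N(s_+)+O\big(s_x^{4-5\delta N}+e^{-s_x^\delta/C}\big).
\end{equation}

\subsection{The expansion}

Fix $K$, and fix $N$ so large that the error in \eqref{e:GN} is $O(s_x^{-K-1})$. Let $\bar s=s_x+s_g$. By Taylor expansion of \eqref{e:Uexp} in $r$,
\[
U(s_x+r)=\sum_{0\le l<i\le K}\frac{(\log\bar s)^l}{\bar s^{\,i}}U^{(i,l)}(r)+O\big((1+|r|)^Cs_x^{-K-1/2}\big)
\]
in degrees up to $N+2$. Here $U^{(i,l)}$ is a polynomial in $r$ with $O(4)$-invariant coefficients independent of $g$.

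Insert this in \eqref{e:linear} with $\varphi=-J$, and solve order by order for $r\in\R$, with zero data at $-\infty$. Products of the monomials $(\log\bar s)^l\bar s^{-i}$ with $l<i$ are again of this form. By \eqref{e:J}, \eqref{e:stable} and induction on $i$, each coefficient is $O((1+|r|)^Ce^{-|r|})$ in degrees $n\ge2$, and the derivative of its degree-zero component obeys the same bound.

The degree-zero components therefore have limits as $r\to\infty$. These limits do not depend on $g$. They do not depend on $x/|x|$ either, since the equations are covariant under simultaneous rotation of $y$ and the momenta. The sum through order $K$ solves the equation for $P^N$ with a defect $O((1+|r|)^Ce^{-|r|}s_x^{-K-1/2})$. Thus \eqref{e:stable} and \eqref{e:GN} give
\begin{equation}\label{e:Gexp}
\frac{|x|^2G_{g,\nu_c}(x)}{c_g}=F_0+\sum_{i=1}^K\frac{F_i(\log\bar s)}{\bar s^{\,i}}+O(s_x^{-K-1/2}),
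\end{equation}
with a constant $F_0$ and polynomials $F_i$ of degree less than $i$, all independent of $g$.

We now identify the first terms. By \eqref{e:Ulead},
\[
U(s_x+r)=e^{-\Lc_\gamma}(u\tau^2+v\tau_\Delta)+O\big((1+|r|)s_x^{-2}\big),\qquad
-v=\frac{\kappa u}8=\frac1{64}\Big(\frac1{s_x}+\frac{21}{32}\frac{\log s_x}{s_x^2}\Big).
\]
Up to $O(s_x^{-2})$, it therefore suffices to solve for $P$ to first order in the constants $u,v$. Before rescaling, the first order interaction is $u\tau^2-2u\gamma_t(0)\tau+v\tau_\Delta$. The solution is given by the last formula in \eqref{e:shift}, with the continuum covariance $w_t(y)=(4\pi^2|y|^2)^{-1}-\gamma_t(y)$. Indeed, that formula satisfies the equation by direct differentiation, and it vanishes for small $t$ because $w$ has compact support. Thus, to first order,
\[
-|x|^{-2}P_0=w_t(x)+2u\gamma_t(0)(w_t*w_t)(x)-v\,\big(w_t*(-\Delta_{\R^4})w_t\big)(x).
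\]
As $t\to\infty$, the middle term is $O(t^{-2}\log t)$, and the right side tends to $(1-v)/(4\pi^2|x|^2)$. Hence $F_0=1$, $F_1=\frac1{64}$, and $F_2(\log s)=\frac{21}{2048}\log s+\mathrm{const}$. Since $F_1\ne0$, we can remove this constant by adding one and the same number to all the $s_g$. This does not affect Proposition~\ref{prop:compare}.

\subsection{The scaling function}

Take $\tilde g=g_{\max}$, let $e_1=(1,0,0,0)$, and define
\[
F(s)=c_{\tilde g}^{-1}\,|\tilde x|^2\,G_{\tilde g,\nu_c(\tilde g)}(\tilde x),\qquad\tilde x=\lceil e^{s-s_{\tilde g}}\rceil e_1 .
\]
Since $\log|\tilde x|+s_{\tilde g}=s+O(e^{-s})$, part (ii) of Theorem~\ref{thm:main} follows from \eqref{e:Gexp} with $K+1$ in place of $K$.

For part (i), let $\tilde x$ be the point that defines $F(s_x+s_g)$, and choose $R\in O(4)$ with $Re_1=x/|x|$. We apply \eqref{e:GN} to both $(g,x)$ and $(\tilde g,\tilde x)$, with $N=2\lfloor s_x^{\delta/2}\rfloor$. In both cases the error is $O(\exp(-s_x^{\delta/2}))$.

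After rotation by $R$ and a shift of scale by $s_g-s_{\tilde g}$, the second truncated system is the first one with $U$ replaced by $\tilde U$, and with $y$ replaced by $y(1+O(|x|^{-1}))$. Both solutions have $*$-norm at most $C^N$, by \eqref{e:J} and \eqref{e:stable}. By Proposition~\ref{prop:compare}, \eqref{e:ops} and the remarks after \eqref{e:J}, their difference solves \eqref{e:linear} with zero initial value and with forcing at most
\[
C^N\big(e^{-s_x^\delta/5}+e^{Cs_x^\delta}|x|^{-1}\big)\le e^{-s_x^\delta/6}.
\]
A last application of \eqref{e:stable} gives
\[
\frac{|x|^2G_{g,\nu_c}(x)}{c_g}=F(s_x+s_g)+O\big(\exp(-s_x^{\delta/2})\big),
\]
which is \eqref{e:main}. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
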